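# A short proof of the low-regularity invariant measure theorem for the complex mKdV equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Pavlović, Staffilani and Visciglia proved that the Gibbs measure of the cubic Schrödinger equation on the circle is invariant under the twice-renormalized complex mKdV flow. We give a short, elementary proof for both signs and the full range of Fourier–Lebesgue spaces. We solve the equation on compact products of discs, using only Hölder continuity in time of the Fourier coefficients. No Bourgain spaces, paracontrolled expansions or Gaussian pairing estimates are needed. One invariant set serves all the spaces at once.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $\kappa=\pm1$. Write $u=\sum_n u_ne^{inx}$, $\langle n\rangle=(1+n^2)^{1/2}$ and $\|u\|_{\mathcal FL^{s,p}}=\|\langle n\rangle^su_n\|_{\ell^p}$. Let $\Pi_N$ be the projection onto $|n|\le N$, and let $\Pi_{>N}=1-\Pi_N$. We study Chapouto's renormalized equation

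$$
u_t+u_{xxx}=6\kappa\,\mathcal N(u),\qquad \mathcal N(u)=|u|^2u_x-M(u)u_x-iP(u)u, \tag{1}
$$

where $M(u)=\sum|u_n|^2$ and $P(u)=\sum n|u_n|^2$. Put

$$
E_1(u)=\int_{\mathbb T}|u|^2,\qquad E_3(u)=\int_{\mathbb T}\big(|u_x|^2+\kappa|u|^4\big).
$$

Let $\mu$ be the law of $(2\pi)^{-1/2}\sum_n\langle n\rangle^{-1}g_ne^{inx}$, where the $g_n$ are independent complex Gaussians with density $\pi^{-1}e^{-|z|^2}$. For a real cutoff $\chi\in C_c(\mathbb R)$, define

$$
d\rho=F\,d\mu,\qquad F(u)=\chi(E_1(u))\exp\Big(-\kappa\int_{\mathbb T}|u|^4\Big).
$$

The measures $\rho_{R,\pm}$ of [10] are of this form. By splitting $\chi$ into positive and negative parts, we may assume $\chi\ge0$.

### Previous results

Bourgain [1] proved invariance of the Gibbs measure for real mKdV. For complex mKdV, Kenig, Nahmod, Pavlović, Staffilani and Visciglia [8] treated the smoother measures associated with the higher conservation laws.

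Chapouto introduced (1) and proved local well-posedness in $\mathcal FL^{s,p}$ for $s\ge\frac12$ and $p<\infty$, first when $s+\frac1p>\frac34$ [2] and then in general [3]. She also obtained global well-posedness [3] from the bounds of Oh and Wang [13], which use complete integrability. The invariance question raised in [2] was answered for (1) as follows.

**Theorem A** (Lee–Pavlović–Staffilani–Visciglia [10, Theorem 1.1]). *Let $2<p<\infty$ and $\frac12\le s<1-\frac1p$. For either sign there is a Borel set $\Sigma^{s,p}\subset\mathcal FL^{s,p}$ such that:*

1. *$\mu(\Sigma^{s,p})=1$.*
2. *Each datum in $\Sigma^{s,p}$ has a unique global solution $u\in C(\mathbb R;\mathcal FL^{s,p})$ of the Duhamel form of (1). It satisfies $\|u(t)\|_{\mathcal FL^{s,p}}\le C\sqrt{C+\log(1+|t|)}$, with $C$ depending on the datum.*
3. *The flow preserves $\Sigma^{s,p}$ and the measures $\rho_{R,\pm}$.*

Uniqueness here is conditional. The solutions in [10] are the unique fixed points of Chapouto's auxiliary system; see [3, Remark 1.3(iii)]. We return to this in Section 6.

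The proof in [10] is the only one I know of. It uses the paracontrolled system of [3], whose cubic, quintic and septic terms are estimated in four Bourgain-type spaces. It then needs sharp uniform bounds and convergence for a truncation of that system, a case analysis of pairings in a sextic Gaussian polynomial, and a globalization argument with almost invariant measures.

### What is new

The proof below makes three simplifications.

* **Local theory.** We solve (1) only on compact sets that carry the measure. There, one Riemann–Lebesgue estimate and one lattice sum give a contraction. Compactness then gives Galerkin convergence.
* **Energy error.** Cauchy–Schwarz splits the sextic error into two cubic factors, in which no pairing can occur.
* **Globalization.** We pass to the limit locally in time and globalize the true flow. A one-sided inequality for the measure suffices.

The conclusion is also slightly stronger. The invariant set is independent of $(s,p)$, and we bound every Fourier coefficient. The proof of Theorem 1 uses only textbook analysis and probability. Chapouto's theorem is cited afterwards, solely to check that our solutions coincide with hers.

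Several ideas are borrowed. Weighted $\ell^\infty$ norms for mKdV, the frequency splitting in Lemma 7 and the globalization scheme go back to Bourgain [1]. Christ [5] and Nguyen [12] worked directly with the system of Fourier coefficients. Hölder continuity in time in the interaction representation is used in [4, 6]. Almost conserved energies appear in [11], and their reduction to a fixed-time Gaussian estimate is due to Tzvetkov and Visciglia [14].

## 2. Statement of the result

**Cubes.** Set

$$
w_n=\frac{\sqrt{\log(2+|n|)}}{\langle n\rangle},\qquad \|f\|_w=\sup_n\frac{|f_n|}{w_n},\qquad B_K=\{f:\|f\|_w\le K\}.
$$

The cube $B_K$ is a countable product of discs, so it is compact and metrizable under coefficientwise convergence. By dominated convergence, this topology on $B_K$ agrees with that of $\mathcal FL^{s,p}$ whenever $1\le p<\infty$ and $s<1-\frac1p$. It also agrees with those of $L^2$ and $L^4$, by Hausdorff–Young and $w\in\ell^{4/3}$. In particular, $F$ is continuous on $B_K$.

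**The equation in Fourier variables.** For $j+k+l=n$, let

$$
\Omega=n^3-j^3-k^3-l^3=3(n-j)(n-k)(n-l).
$$

For smooth $u$,

$$
6\kappa\,\mathcal N(u)_n=\sum_{j+k+l=n}m_{jkl}\,u_j\overline{u_{-k}}u_l,\qquad
m_{jkl}=\begin{cases}6i\kappa j,&\Omega\ne0,\\-6i\kappa n,&(j,k,l)=(n,-n,n),\\0,&\text{otherwise.}\end{cases} \tag{2}
$$

Indeed, the two counterterms in (1) remove the terms with $j=n$ and those with $l=n$, so their common term is removed twice. The other terms with $\Omega=0$ have $l=-j$ and cancel under $j\leftrightarrow l$.

In the variables $a_n(t)=e^{-in^3t}u_n(t)$, Duhamel's formula reads

$$
a_n(t)=a_n(t_0)+\sum_{j+k+l=n}m_{jkl}\int_{t_0}^te^{-i\Omega y}\,a_j(y)\overline{a_{-k}(y)}a_l(y)\,dy. \tag{3}
$$

For a compact interval $I$ and $h:I\to\mathbb C$, put

$$
[h]_I=\sup_{t\ne t'}\frac{|h(t)-h(t')|}{|t-t'|^{1/2}},\qquad \|h\|_I=\sup_I|h|+|I|^{1/2}[h]_I .
$$

Then $\|gh\|_I\le\|g\|_I\|h\|_I$, and $\|h\|_I$ does not increase when $I$ shrinks. Let $X_I$ be the Banach space of sequences of functions with norm

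$$
\|a\|_{X_I}=\sup_n\|a_n\|_I/w_n .
$$

We call $u$ a **Hölder solution** if, on every compact subinterval $I$ of its time interval, $a\in X_I$ and (3) holds for all $t_0,t\in I$. The series converges absolutely by Lemmas 2 and 3 below. Hölder solutions can be translated in time and concatenated.

**Theorem 1.** *For either sign there is a set $\Sigma$, a countable union of compact subsets of cubes, such that:*

1. *$\mu(\Sigma)=1$.*
2. *Each $f\in\Sigma$ is the initial value of a unique global Hölder solution $u(t)=\Phi_tf$, and*
$$
|u_n(t)|\le C_f\,\frac{\sqrt{\log(2+|t|)\,\log(2+|n|)}}{\langle n\rangle}\qquad(t\in\mathbb R,\ n\in\mathbb Z).
$$
3. *The maps $\Phi_t$ form a group of Borel bijections of $\Sigma$. For every $\chi$, the measure $\rho$ is finite and invariant under this group.*

## 3. Local theory

**Lemma 2.** *If $|I|\le1$, $t_0\in I$ and $\Omega\in\mathbb R$, then*

$$
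\Big\|\int_{t_0}^te^{-i\Omega y}h(y)\,dy\Big\|_I\lesssim|I|^{1/2}\langle\Omega\rangle^{-1/2}\|h\|_I .
$$

*Proof.* Take $t_1<t_2$ in $I$. Put $d=t_2-t_1$ and $H=\int_{t_1}^{t_2}e^{-i\Omega y}h(y)\,dy$. Since the primitive vanishes at $t_0$, it suffices to prove

$$
|H|\lesssim d^{1/2}\langle\Omega\rangle^{-1/2}\|h\|_I.
$$

If $d|\Omega|\le\pi$, then $d\lesssim\langle\Omega\rangle^{-1}$, and $|H|\le d\sup|h|$ is enough.

Otherwise put $\delta=\pi/|\Omega|<d$, so that $\delta\lesssim\langle\Omega\rangle^{-1}$. Shift by this half period, as in the classical estimate for Fourier coefficients of Hölder functions [7, Chapter I]:

$$
2H=\Big(\int_{t_1}^{t_1+\delta}+\int_{t_2-\delta}^{t_2}\Big)e^{-i\Omega y}h(y)\,dy+\int_{t_1}^{t_2-\delta}e^{-i\Omega y}\big(h(y)-h(y+\delta)\big)\,dy .
$$

Hence $2|H|\le2\delta\sup|h|+d\,\delta^{1/2}[h]_I\le2(d\delta)^{1/2}\|h\|_I$. ∎

**Lemma 3.** *Uniformly in $n$,*

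$$
\sum_{j+k+l=n}|m_{jkl}|\,\langle\Omega\rangle^{-1/2}\,w_jw_kw_l\lesssim w_n .
$$

*Proof.* We use $\langle n\rangle^{-1}\lesssim w_n\lesssim\langle n\rangle^{-9/10}$ and

$$
\sum_l\langle l\rangle^{-9/10}\langle z-l\rangle^{-1/2}\lesssim\langle z\rangle^{-2/5}. \tag{4}
$$

To check (4), split the sum at $|l|=|z|/2$ and $|l|=2|z|$.

The resonant term contributes $6|n|w_n^3\lesssim w_n$. Each term with $\Omega\ne0$ is at most a constant times

$$
\frac{\max(|j|,|k|,|l|)\,w_jw_kw_l}{\langle n-j\rangle^{1/2}\langle n-k\rangle^{1/2}\langle n-l\rangle^{1/2}} .
$$

This expression is symmetric, so assume $|j|\ge|k|\ge|l|$. Then $|n|\le3|j|$, and so $w_j\lesssim w_n$.

*Terms with $|k|\le|j|/2$.* Both $|n-k|=|j+l|$ and $|n-l|=|j+k|$ are at least $|j|/2$. By (4), these terms contribute at most a constant times

$$
w_n\sum_{k,l}\langle k\rangle^{-9/10}\langle l\rangle^{-9/10}\langle k+l\rangle^{-1/2}\lesssim w_n\sum_k\langle k\rangle^{-13/10}\lesssim w_n .
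$$

*Terms with $|k|>|j|/2$.* Group them by $J\le|j|<2J$, where $J\in\{1,2,4,\dots\}$. Then $J>|n|/6$ and $|j|w_jw_k\lesssim J^{-4/5}$. For fixed $l$, with $k=n-j-l$, Cauchy–Schwarz over this group gives

$$
\sum_j\langle n-j\rangle^{-1/2}\langle n-k\rangle^{-1/2}\le\sum_{|z|\le8J}\langle z\rangle^{-1}\lesssim J^{1/5}.
$$

Sum over $l$ using (4), and then over $J$. The contribution is at most a constant times

$$
\langle n\rangle^{-2/5}\sum_{J>|n|/6}J^{-3/5}\lesssim\langle n\rangle^{-1}\lesssim w_n .\qquad∎
$$

We also use the Galerkin equation

$$
u_t+u_{xxx}=6\kappa\,\Pi_N\mathcal N(\Pi_Nu). \tag{5}
$$

It retains the terms of (3) with $|j|,|k|,|l|,|n|\le N$. Denote its flow by $\Phi^N_t$. The value $N=\infty$ means (1), and $\Phi_t=\Phi_t^\infty$.

**Proposition 4.** *There is $c>0$ such that the following hold for $K\ge1$ and $\tau_K=cK^{-4}$.*

(a) *For $N\le\infty$ and $f\in B_K$, there is a Hölder solution $\Phi^N_tf\in B_{2K}$ on $|t|\le\tau_K$. Two Hölder solutions that agree at one time agree on their common interval.*

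(b) *If $f^\nu\to f$ in $B_K$ and $N_\nu\to\infty$, with $N_\nu=\infty$ allowed, then $\Phi_t^{N_\nu}f^\nu\to\Phi_tf$ for $|t|\le\tau_K$.*

*Proof.* Let $\Gamma(a)$ be the sequence of sums in (3), truncated or not. Apply Lemma 2 to each term and add the bounds using Lemma 3. For $|I|\le1$, uniformly in $N$, this gives

$$
\begin{aligned}
\|\Gamma(a)\|_{X_I}&\lesssim|I|^{1/2}\|a\|_{X_I}^3,\\
\|\Gamma(a)-\Gamma(b)\|_{X_I}&\lesssim|I|^{1/2}\big(\|a\|_{X_I}+\|b\|_{X_I}\big)^2\|a-b\|_{X_I}.
\end{aligned}
$$

Take $t_0=0$, $I=[-\tau_K,\tau_K]$ and $c$ small. Then $a\mapsto f+\Gamma(a)$ is a contraction of the ball of radius $2K$ in $X_I$, which proves existence.

If two solutions agree at some $t_0$, the second estimate on a short interval shows that they agree near $t_0$. The set of times where they agree is therefore open and closed. This proves (a).

For (b), the corresponding solutions satisfy $\|a^\nu\|_{X_I}\le2K$. By Arzelà–Ascoli and a diagonal argument, every subsequence has a further subsequence along which each $a_n^\nu$ converges uniformly. The limit satisfies $\|a\|_{X_I}\le2K$. Each term of (3) converges, and Lemmas 2 and 3 give a summable majorant. So $a$ solves (3) with datum $f$, and uniqueness identifies it. ∎

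In particular, for $|t|\le\tau_K$ the map $\Phi_t$ is continuous and injective on the compact set $B_K$. It therefore takes Borel subsets of $B_K$ to Borel sets.

## 4. The measure under the local flow

Under (5) with $N<\infty$, each high Fourier mode simply rotates. The low part $v=\Pi_Nu$ solves an ODE on $\mathbb C^{2N+1}$:

$$
v_t=\big[-v_{xxx}+6\kappa\,\mathcal N(v)\big]-6\kappa\,\Pi_{>N}(|v|^2v_x). \tag{6}
$$

**Volume.** This ODE is divergence free. Indeed, the terms of (2) with $\Omega\ne0$ have $j,l\ne n$. Thus the Wirtinger derivative $\partial\dot v_n/\partial v_n=in^3-12i\kappa n|v_n|^2$ is purely imaginary.

**Energies.** The bracket in (6) contributes nothing to the time derivatives of $E_1$ and $E_3$. The two counterterms generate translations and phase rotations, which preserve both functionals. For the remaining part, put $q=|v|^2$. Its contribution to $\frac d{dt}E_1$ is $6\kappa\int qq_x=0$. Its contribution to $\frac d{dt}E_3$ is

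$$
2\operatorname{Re}\int(-\bar v_{xx}+2\kappa q\bar v)(-v_{xxx}+6\kappa qv_x)=\int\big(\partial_x|v_{xx}|^2-2\kappa qq_{xxx}+12q^2q_x\big)=0 .
$$

The last term of (6) is orthogonal to $v$ and $v_{xx}$. Hence $E_1(v)$ is conserved, the ODE is globally solvable, and

$$
\frac d{dt}E_3(v)=D_N(u):=-24\operatorname{Re}\int\Pi_{>N}(|v|^2v_x)\,\overline{\Pi_{>N}(|v|^2v)} . \tag{7}
$$

**Lemma 5.** *For $N\ge2$, $\ \|D_N\|_{L^1(\mu)}\lesssim(N^{-1}\log N)^{1/2}$.*

*Proof.* Both factors in (7) are sums over

$$
S=\{(j,k,l):\ |j|,|k|,|l|\le N<|j+k+l|\}.
$$

On $S$ we have $-k\notin\{j,l\}$. The phases of the $g_n$ are independent and uniform. So the monomials $g_j\overline{g_{-k}}g_l$ indexed by $S$ are orthogonal, apart from the symmetry $j\leftrightarrow l$. Their second moments are bounded.

For given $k,l$, at most $|k+l|$ values of $j$ give a point of $S$. Therefore

$$
\mathbb E\,\|\Pi_{>N}(|v|^2v_x)\|_{L^2}^2\lesssim\sum_S\frac{j^2}{\langle j\rangle^2\langle k\rangle^2\langle l\rangle^2}\le\sum_{|k|,|l|\le N}\frac{|k|+|l|}{\langle k\rangle^2\langle l\rangle^2}\lesssim\log N .
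$$

On $S$, one of $|j|,|k|,|l|$ exceeds $N/3$. Therefore

$$
\mathbb E\,\|\Pi_{>N}(|v|^2v)\|_{L^2}^2\lesssim\sum_S\frac1{\langle j\rangle^2\langle k\rangle^2\langle l\rangle^2}\lesssim\frac1N .
$$

Apply Cauchy–Schwarz to (7). ∎

**Proposition 6.** *If $K\ge1$, $A\subset B_K$ is Borel and $|t|\le\tau_K$, then $\rho(A)\le\rho(\Phi_tA)$.*

*Proof.* The measure $\rho$ is finite on each cube, so by inner regularity we may assume that $A$ is compact.

Let $d\rho_N=F(\Pi_Nu)\,d\mu$. On $B_{2K}$ these densities are uniformly bounded and converge pointwise to $F$. Hence $\rho_N\to\rho$ in total variation on $B_{2K}$.

If $\mu_{>N}$ is the law of the high modes, then for a constant $c_N$,

$$
d\rho_N=c_N\,\chi(E_1(v))\,e^{-E_1(v)-E_3(v)}\,dv\,d\mu_{>N}.
$$

The flow $\Phi^N_t$ preserves $dv\,d\mu_{>N}$ and $E_1(v)$. Change variables from $\Phi_t^NA$ to $A$, differentiate using (7), and change back. Differentiation under the integral is allowed because $v$ ranges over a bounded subset of $\mathbb C^{2N+1}$. We get

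$$
\frac d{dt}\rho_N(\Phi^N_tA)=-\int_{\Phi^N_tA}D_N\,d\rho_N .
$$

Since $\Phi_t^NA\subset B_{2K}$, the right side has absolute value at most $C_{K,\chi}\|D_N\|_{L^1(\mu)}$. Lemma 5 and the convergence in total variation now give

$$
\rho(\Phi_t^NA)\to\rho(A).
$$

By compactness of $A$ and Proposition 4(b), a point lying in $\Phi^N_tA$ for infinitely many $N$ lies in $\Phi_tA$. The reverse Fatou lemma on $B_{2K}$ yields

$$
\rho(\Phi_tA)\ge\rho\big(\limsup_N\Phi^N_tA\big)\ge\limsup_N\rho(\Phi^N_tA)=\rho(A).\qquad∎
$$

## 5. Proof of Theorem 1

Integrability of the focusing density is classical [1, 9]. We include a proof.

**Lemma 7.** *We have $F\in L^2(\mu)$. For $K\ge1$, $\ \mu(B_K^c)\lesssim e^{-4K^2}$ and $\rho(B_K^c)\lesssim_\chi e^{-2K^2}$.*

*Proof.* Since $\mathbb P(|g_n|>\lambda)=e^{-\lambda^2}$ and $2\pi\log2>4$,

$$
\mu(B_K^c)\le\sum_n(2+|n|)^{-2\pi K^2}\lesssim e^{-4K^2}.
$$

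The bound for $\rho$ follows by Cauchy–Schwarz once we know that $F\in L^2(\mu)$.

Choose $R>0$ with $\operatorname{supp}\chi\subset[-R,R]$, and let $L\ge1$ be an integer. If $E_1(u)\le R$, then $\|\Pi_Lu\|_{L^\infty}^2\le LR$, so $\|\Pi_Lu\|_{L^4}^4\le LR^2$.

For each $x$, the variable $h(x)=\Pi_{>L}u(x)$ is a complex Gaussian of variance at most $1/(\pi L)$. Thus

$$
\mathbb E|h(x)|^{4L}\le(2L)!\,(\pi L)^{-2L}\le1,
$$

and Jensen's inequality gives $\mathbb E\|h\|_{L^4}^{4L}\le(2\pi)^L$. By the triangle and Markov inequalities,

$$
\mu\big(E_1\le R,\ \|u\|_{L^4}^4>16LR^2\big)\le\mu\big(\|h\|_{L^4}^4>LR^2\big)\le\Big(\frac{2\pi}{LR^2}\Big)^L .
$$

This decays faster than any exponential in $L$. Hence $\exp(2\|u\|_{L^4}^4)$ is integrable on $\{E_1\le R\}$. ∎

**The invariant set.** For $L\in\mathbb N$, let $\Sigma_L$ be the set of data $f$ that have a global Hölder solution with

$$
\|\Phi_tf\|_w\le L\sqrt{\log(2+|t|)}\qquad\text{for all }t\in\mathbb R. \tag{8}
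$$

Put $\Sigma=\bigcup_L\Sigma_L$. Assertion 2 holds by this definition and Proposition 4(a). A time translate of a solution satisfying (8) satisfies it with a larger $L$. So the $\Phi_t$ form a group of bijections of $\Sigma$.

On a bounded time interval, all solutions from $\Sigma_L$ stay in one cube $B_K$. Suppose that $f^\nu\in\Sigma_L$ and $f^\nu\to f$. Apply Proposition 4 on successive intervals of length $\tau_K$. This shows that the solution from $f$ is global and that $\Phi_tf^\nu\to\Phi_tf$ for every $t$. The bound (8) passes to the limit. Thus $\Sigma_L$ is a compact subset of $B_L$, and each $\Phi_t$ is continuous on it. In particular, $\Phi_t$ is Borel on $\Sigma$.

**Full measure.** Fix $K\in\mathbb N$ and write $\tau=\tau_K$. Define

$$
A_0^\pm=B_K^c,\qquad A_{r+1}^\pm=\{f\in B_K:\ \Phi_{\pm\tau}f\in A_r^\pm\}.
$$

So $A_r^\pm$ consists of the data whose iterates under $\Phi_{\pm\tau}$ first leave $B_K$ at step $r$. Proposition 6 gives $\rho(A_{r+1}^\pm)\le\rho(A_r^\pm)$.

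Let $Z_K$ be the union of the sets $A_r^\pm$ over both signs and $0\le r\le e^{K^2}/\tau$. By Lemma 7,

$$
\rho(Z_K)\lesssim_\chi K^4e^{K^2}e^{-2K^2},
$$

which is summable in $K$. If $f\notin Z_K$, then by Proposition 4(a) its solution exists and stays in $B_{2K}$ for $|t|\le e^{K^2}$.

By Borel–Cantelli, for $\rho$-almost every $f$ this holds for all $K\ge K_0(f)$. Given $t$, take

$$
K=\max\big(K_0,\lceil\sqrt{\log(2+|t|)}\,\rceil\big).
$$

This gives (8) for some $L$, so $\rho(\Sigma^c)=0$.

The set $\Sigma$ does not depend on $\chi$. If $\chi=1$ on $[0,R]$, then $F>0$ $\mu$-almost everywhere on $\{E_1\le R\}$. Letting $R\to\infty$ gives $\mu(\Sigma)=1$.

**Invariance.** Let $A\subset\Sigma_L$ be Borel and let $t\in\mathbb R$. Between times $0$ and $t$, the images of $A$ stay in one cube. Finitely many applications of Proposition 6 give $\rho(A)\le\rho(\Phi_tA)$. Letting $L\to\infty$ extends this to all Borel $A\subset\Sigma$. Applying it to the set $\Phi_tA$ and the time $-t$ gives the reverse inequality. Finally, $\rho$ is finite by Lemma 7. ∎

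## 6. Deduction of Theorem A

Fix $(s,p)$ as in Theorem A and take $\Sigma^{s,p}=\Sigma$. This set is $\sigma$-compact in $\mathcal FL^{s,p}$, hence Borel. Assertions 1 and 3 follow from Theorem 1.

Our solutions have continuous coefficients and stay in a cube on bounded time intervals. They therefore belong to $C(\mathbb R;\mathcal FL^{s,p})$. The growth bound follows from (8) and $\|f\|_{\mathcal FL^{s,p}}\lesssim_{s,p}\|f\|_w$. By (3), Lemmas 2 and 3, and dominated convergence,

$$
u(t)=e^{-t\partial_x^3}f+6\kappa\lim_{N\to\infty}\int_0^te^{-(t-y)\partial_x^3}\,\mathcal N(\Pi_Nu(y))\,dy
$$

in $\mathcal FL^{s,p}$, locally uniformly in $t$. This is the Duhamel form of (1).

**The uniqueness class.** The Duhamel integral is not defined on all of $C(\mathbb R;\mathcal FL^{s,p})$. For example, for the time-independent function $u=\sum_{n\ge1}e^{inx}/n$, the zeroth coefficient of $\mathcal N(\Pi_Nu)$ diverges as $N\to\infty$. Uniqueness in [3] and [10] is obtained within an auxiliary class, and we likewise make no claim of unconditional uniqueness.

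We have proved uniqueness among Hölder solutions. To recover exactly the uniqueness statement of [10], we check that our solution is also the unique solution in Chapouto's class. This identification is our only use of the following result.

> **Chapouto** [3, Theorem 1.2 and Remark 1.3, arXiv numbering]. For $s\ge\frac12$ and $1\le p<\infty$, equation (1) is locally well-posed in $\mathcal FL^{s,p}$, with a locally Lipschitz solution map. The solutions satisfy Duhamel's formula and are unique in the structured class defined there. The existence time is controlled by the $\mathcal FL^{1/2,p}$ norm of the datum, so higher regularity persists.

Let $f\in B_K$. On a time interval independent of $L$, Chapouto's solution with datum $\Pi_Lf$ is continuous in $\mathcal FL^{3,p}\subset H^2$. Its nonlinearity is then bounded in $H^1$, so

$$
|a_n|+|\dot a_n|\le C_L\langle n\rangle^{-1}.
$$

It is therefore a Hölder solution, and it equals $\Phi_t\Pi_Lf$ by Proposition 4(a).

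Now let $L\to\infty$, using Proposition 4(b) and the continuity of her solution map. The two solutions with datum $f$ agree for a time depending only on $K$, $s$ and $p$. For $f\in\Sigma$, the bound (8) lets us iterate this over any bounded time interval. So the two solutions agree for all time, and Theorem A follows in full. ∎
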